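\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newcommand{\PG}{\mathsf{Pos}{+}\forall\mathsf{G}}
\newcommand{\EP}{\mathsf{FO}^{=+}}
\newcommand{\EPfp}{\mathsf{FP}^{=+}}
\newcommand{\Lay}{\mathsf{Lay}}
\newcommand{\Cyc}{\mathsf{Cyc}}
\newcommand{\Clash}{\mathsf{Clash}}
\newcommand{\Tie}{\mathsf{Tie}}
\newcommand{\Odd}{\mathsf{Odd}}
\newcommand{\Bit}{\mathsf{Bit}}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\Af}{\mathfrak{A}}
\newcommand{\Bf}{\mathfrak{B}}
\newcommand{\Lf}{\mathfrak{L}}
\newcommand{\Sf}{\mathfrak{S}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{convention}{Convention}

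\title{Preservation Theorems for Bounded Morphisms\\
and Closed-World Semantics Fail in the Finite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two relatives of Lyndon's positivity theorem over finite structures. The first comes from modal logic and matches preservation under surjective bounded morphisms with \emph{p-sentences}. The second comes from incomplete databases and matches preservation under strong onto homomorphisms with $\PG$, the positive sentences with universal guards. We show that both fail in the finite. A single sentence about one binary relation refutes them: it is preserved under all surjective homomorphisms of finite structures, yet every equivalent sentence contains a negated equality. This proves a conjecture of van Benthem, ten Cate, and Yang, and answers a question of Gheerbrant, Libkin, and Sirangelo. We also verify that the second characterisation is correct over arbitrary structures. Finally, we show that adding least and greatest fixed points repairs neither theorem.
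\end{abstract}

\section{Introduction}\label{sec:intro}

Preservation theorems describe by syntactic means the first-order sentences whose truth survives a given kind of map. For instance, a sentence is preserved under surjective homomorphisms iff it is equivalent to a positive one~\cite{Lyndon59}. Such results are usually proved by compactness, so they need not remain true when only finite structures are admitted. Lyndon's theorem does not~\cite{AG87,Stol95,Rosen95,Kup23}, whereas the homomorphism preservation theorem does~\cite{Rossman08}. Each case has to be decided separately.

Two further kinds of surjective maps matter in applications. Both reflect some of the facts of their target, and both therefore preserve certain \emph{guarded} universal statements in addition to the positive ones. Their status in the finite has been left open.

\paragraph{Preservation in Modal Logic}
Validity of modal formulas on Kripke frames is preserved under surjective bounded morphisms. Van Benthem~\cite{vB83} showed that the first-order sentences with this property are, up to equivalence, the \emph{p-sentences}, in which positive formulas may also use the quantifier $\forall y\,(E(x,y)\to\cdots)$. Recently, van Benthem, ten Cate, and Yang~\cite{vBtCY26} examined which preservation theorems of modal origin transfer to the finite. They proved that the bisimulation safety theorem does and that the theorem for generated subframes does not. For bounded morphisms they conjectured failure, and pointed to the failure of Lyndon's theorem as evidence.

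\paragraph{Preservation in Incomplete Databases}
Under the closed-world assumption, a database with nulls stands for all databases obtained by giving values to the nulls. \emph{Na\"ive evaluation} runs a query as if the nulls were ordinary, pairwise distinct values. Gheerbrant, Libkin, and Sirangelo~\cite{GLS14} showed that this yields the certain answers to a Boolean query exactly when the query is preserved under \emph{strong onto} homomorphisms. They also showed that all sentences of a fragment called $\PG$ are so preserved. They asked for an exact characterisation over arbitrary structures, and whether it holds in the finite. Under the open-world assumption the corresponding question is answered by Rossman's theorem.

\begin{example}\label{ex:orders}
Let $D$ consist of the facts $\mathit{Order}(7)$, $\mathit{Order}(\nu)$, $\mathit{Paid}(7)$, and $\mathit{Paid}(\nu)$, where $\nu$ is a null. The query `every order is paid' belongs to $\PG$. It holds in $D$ and stays true for every value of $\nu$. The query `there are two different orders' also holds in $D$, but is not certain, since $\nu$ may be~$7$.
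\end{example}

The second query is lost because it uses $\neq$, which neither of the two fragments allows. One may thus expect that $\neq$ can always be eliminated from a preserved sentence. Note that the failure of Lyndon's theorem does not refute this. It shows that some \emph{relation symbol} must occur negatively, and guards are negative occurrences. Moreover, counterexamples on linearly ordered structures never need $\neq$, because it can be replaced by $x<y\vee y<x$.

\paragraph{Contributions}
We show that $\neq$ cannot be eliminated in the finite, even if relation symbols may be negated freely. Our counterexample speaks about one binary relation and is preserved under \emph{all} surjective homomorphisms of finite structures. It therefore proves the conjecture from~\cite{vBtCY26} and answers the finite part of the question from~\cite{GLS14} negatively. For the other part of that question, we check that $\PG$ is exactly the right fragment over arbitrary structures. We then give a second counterexample, with four binary relations, that needs $\neq$ even in the presence of least and greatest fixed points. Table~\ref{tab:summary} places the results among the known ones.

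The word language behind the first counterexample is a variant of Kuperberg's~\cite{Kup23}; see also~\cite{IKM25} for a version with a single monotone predicate. The new steps are to let \emph{equality} take the role of the monotone predicate, and to choose the language so that it also survives the added edges that a homomorphism may create.

\begin{table}[t]
\centering
\begin{tabular}{llll}
Maps & Sentences & All structures & Finite structures\\\midrule
homomorphisms & existential positive & holds (classical) & holds~\cite{Rossman08}\\
surjective homomorphisms & positive & holds~\cite{Lyndon59} & fails~\cite{AG87,Rosen95}\\
surjective bounded morphisms & p-sentences & holds~\cite{vB83} & fails (Corollary~\ref{cor:modal})\\
strong onto homomorphisms & $\PG$ & holds (Theorem~\ref{thm:infinite}) & fails (Corollary~\ref{cor:cwa})
\end{tabular}
\caption{Preservation theorems for four kinds of homomorphisms.}
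\label{tab:summary}
\end{table}

\paragraph{Plan of the Paper}
Section~\ref{sec:defs} fixes the maps and the fragments. Section~\ref{sec:infinite} treats arbitrary structures. Section~\ref{sec:finite}, which does not depend on it, contains the main counterexample and its consequences. Fixed points are considered in Section~\ref{sec:fixpoints}, and Section~\ref{sec:discussion} lists some remaining questions.

\section{Homomorphisms and Positive Fragments}\label{sec:defs}

\begin{convention}
Vocabularies are finite and relational, and equality is always available. A \emph{frame} is a structure all of whose relations are binary. Two sentences are \emph{finitely equivalent} if they have the same finite models. We write $[m]$ for $\{1,\ldots,m\}$.
\end{convention}

\begin{definition}[Maps]\label{def:maps}
Let $h\colon\Af\to\Bf$ be a homomorphism, that is, a map with $h(R^\Af)\subseteq R^\Bf$ for every relation symbol $R$.
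\begin{itemize}
\item $h$ is \emph{strong onto} if it is surjective and $h(R^\Af)=R^\Bf$ for every $R$.
\item If $\Af$ and $\Bf$ are frames, $h$ is a \emph{bounded morphism} if, whenever $R^\Bf(h(a),b')$, there is an $a'$ with $R^\Af(a,a')$ and $h(a')=b'$.
\item $h$ is \emph{reflecting} if $R^\Bf(h(\bar a))$ implies $R^\Af(\bar a)$ for every $R$ and every tuple $\bar a$.
\end{itemize}
A sentence $\phi$ is \emph{preserved} under a class of maps if $\Af\models\phi$ implies $\Bf\models\phi$ for every map $\Af\to\Bf$ in the class.
\end{definition}

\begin{definition}[Fragments]\label{def:fragments}
\emph{Positive} formulas are generated from $\top$, $\bot$, atoms $R(\bar x)$, and equalities by $\wedge$, $\vee$, $\exists$, and $\forall$. We obtain three larger fragments by adding one formation rule each.
\begin{itemize}
\item \emph{p-formulas}, over frames, allow $\forall y\,(R(x,y)\to\phi)$, where $x$ and $y$ are distinct variables.
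\item $\PG$ allows $\forall\bar x\,(R(\bar x)\to\phi)$, where $\bar x$ consists of distinct variables and $\phi$ may have further free variables.
\item $\EP$, the \emph{equality-positive} fragment, allows negated atoms $\neg R(\bar x)$.
\end{itemize}
\end{definition}

Thus $\EP$ consists of all formulas in negation normal form that have no subformula $x\neq y$. One may also admit guards of the form $\forall x\forall y\,(x=y\to\phi)$ in $\PG$. This changes nothing, as such a formula is equivalent to $\forall x\,\phi[x/y]$.

Writing each guard as a disjunction gives the following observation. It is all that our negative results use about the first two fragments.

\begin{proposition}\label{prop:inclusion}
Every p-formula and every formula of $\PG$ is logically equivalent to a formula of $\EP$.
\end{proposition}

\section{Preservation over Arbitrary Structures}\label{sec:infinite}

We first confirm that $\PG$ is the correct candidate. Related characterisations go back to Keisler~\cite{Keisler65} and Compton~\cite{Compton83}. The argument is the usual saturated-model proof of Lyndon's theorem with one additional clause, and we claim no novelty for the method. We allow a background theory $T$ in order to cover the database convention that every element occurs in some fact.

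\begin{theorem}\label{thm:infinite}
Let $T$ be a first-order theory. A sentence $\phi$ is preserved under strong onto homomorphisms between models of $T$ iff $T\models\phi\leftrightarrow\psi$ for some sentence $\psi\in\PG$.
\end{theorem}

\begin{proof}
The direction from right to left is an induction on $\psi$, given in~\cite{GLS14}. In the case of a guard, one uses that each tuple of $R^\Bf$ is the image of a tuple of $R^\Af$.

For the other direction, let $\Gamma$ be the set of $\PG$ sentences entailed by $T\cup\{\phi\}$. By compactness and closure under $\wedge$, it is enough to show that every model $\Bf_0$ of $T\cup\Gamma$ satisfies $\phi$. The set
\[
T\cup\{\phi\}\cup\{\neg\psi\mid\psi\in\PG,\ \Bf_0\not\models\psi\}
\]
has a model $\Af_0$. Otherwise, $\Gamma$ would contain a finite disjunction of sentences false in $\Bf_0$. Take a countable recursively saturated pair $(\Af,\Bf)$ that is elementarily equivalent to $(\Af_0,\Bf_0)$; see~\cite[\S2.4]{CK90}.

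Write $\bar a\leadsto\bar b$ if every $\PG$ formula true of $\bar a$ in $\Af$ is true of $\bar b$ in $\Bf$. This holds for the empty tuples. We claim that $\bar a\leadsto\bar b$ implies the following.
\begin{enumerate}
\item For every $c\in\Af$ there is $d\in\Bf$ with $\bar ac\leadsto\bar bd$.
\item For every $d\in\Bf$ there is $c\in\Af$ with $\bar ac\leadsto\bar bd$.
\item For every $R$ and every $\bar d\in R^\Bf$ there is $\bar c\in R^\Af$ with $\bar a\bar c\leadsto\bar b\bar d$.
\end{enumerate}

For~3, we must realise in the pair the recursive set of formulas
\[
\{R^\Af(\bar x)\}\cup\{\psi^\Af(\bar a,\bar x)\to\psi^\Bf(\bar b,\bar d)\mid\psi\in\PG\}.
\]
Given finitely many $\psi$, let $\psi^*$ be the disjunction of those that are false of $\bar b\bar d$. Then $\forall\bar x\,(R(\bar x)\to\psi^*(\bar y,\bar x))$ is false of $\bar b$. It belongs to $\PG$, so it is false of $\bar a$. Any counterexample $\bar c$ satisfies the chosen finite subset. Recursive saturation now gives~3.

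The proof of~2 is the same with an unguarded $\forall$. For~1, consider the set of all $\psi^\Af(\bar a,c)\to\psi^\Bf(\bar b,x)$. Given finitely many $\psi$, let $\psi^*$ be the conjunction of those true of $\bar ac$. Then $\exists x\,\psi^*(\bar y,x)$ is true of $\bar a$, hence of $\bar b$.

Now apply 1--3 in turn so that every element of $\Af$, every element of $\Bf$, and every fact of $\Bf$ is eventually treated. Let $h$ be the set of all pairs of corresponding elements. Equalities and atoms belong to $\PG$, so $h$ is a function and preserves all relations. It is total by~1, surjective by~2, and strong onto by~3. Since $\Af\models T\cup\{\phi\}$ and $\Bf\models T$, we get $\Bf\models\phi$, and hence $\Bf_0\models\phi$.
\end{proof}

\section{Failure in the Finite}\label{sec:finite}

Throughout this section, the vocabulary consists of one binary symbol $E$. The idea is to record a bit in the \emph{number} of copies of a position. A homomorphism can merge two copies but cannot split one, so it changes such bits in one direction only.

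\subsection{Layered Orders}

\begin{definition}\label{def:layered}
Let $w=w_1\ldots w_m\in\{1,2\}^+$. The \emph{layered order} $\Lf(w)$ has the universe $\{(i,c)\mid i\in[m],\ c\in[w_i]\}$, and $E((i,c),(j,d))$ holds iff $i<j$. The elements with first coordinate $i$ form the $i$th \emph{layer}.
\end{definition}

We use the abbreviations
\[
\Tie(x,y)=\neg E(x,y)\wedge\neg E(y,x),\qquad
\Cyc=\exists x\exists y\,(E(x,y)\wedge E(y,x)).
\]
Note that a loop satisfies $\Cyc$. Let $\Lay$ say that $E$ is irreflexive and transitive, that $\Tie$ is transitive, and that no three distinct elements are pairwise tied. The finite models of $\Lay$ are exactly the layered orders, up to isomorphism.

\begin{lemma}\label{lem:images}
Let $h\colon\Lf(w)\to\Bf$ be a surjective homomorphism, and suppose that $\Bf\not\models\Cyc$. Then $\Bf\cong\Lf(w')$, where $w'$ results from $w$ by keeping each letter $1$ and replacing each letter $2$ by one of $2$, $1$, and $11$.
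\end{lemma}

\begin{proof}
Let $a$ lie in an earlier layer than $b$. Then $E(h(a),h(b))$ holds. As $\Cyc$ fails, $h(a)\neq h(b)$ and $E(h(b),h(a))$ is false. Hence the images of the layers partition $\Bf$, and the edges between different parts are exactly those that go from an earlier part to a later one.

No part contains a loop or two opposite edges. A part is therefore a single point, two points without an edge, or two points with one edge. These cases correspond to $1$, $2$, and $11$, and the last two arise only from a layer of size two.
\end{proof}

\subsection{The Counterexample}

Lemma~\ref{lem:images} tells us which closure properties a language needs.

\begin{definition}\label{def:K}
Let $K_0$ be the set of words $w\in\{1,2\}^+$ such that $|w|\equiv1\pmod3$ and $w_i=1$ for all $i\equiv1\pmod3$. Let $K$ consist of $K_0$ and all words with the factor $111$.
\end{definition}

\begin{lemma}\label{lem:closed}
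If $w\in K$ and $w'$ results from $w$ as in Lemma~\ref{lem:images}, then $w'\in K$.
\end{lemma}

\begin{proof}
A factor $111$ of $w$ is also a factor of $w'$, so let $w\in K_0$. If no letter is replaced by $11$, then $w'\in K_0$. Otherwise, let $w_i=2$ be replaced by $11$. Then $i\not\equiv1\pmod 3$. Since the first and last positions of $w$ are congruent to $1$, one of $i-1$ and $i+1$ is a position congruent to $1$. It carries the letter $1$, so $w'$ contains $111$.
\end{proof}

\begin{lemma}\label{lem:FO}
The language $K$ is definable in first-order logic over words with the order~$<$.
\end{lemma}

\begin{proof}
We use the theorem of Sch\"utzenberger and McNaughton--Papert~\cite{Sch65,MP71}: a regular language is so definable iff there is an $N$ such that, for all words $x,y,z$, it contains either both or neither of $xy^Nz$ and $xy^{N+1}z$.

Clearly $K$ is regular. We take $N=3$ and may assume that $y$ is non-empty. The words $xy^3z$ and $xy^4z$ have the same factors of length three. If $111$ is one of them, both words are in $K$. Otherwise $y$ contains the letter $2$, and we only need to compare membership in $K_0$.

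If $3$ divides $|y|$, inserting a copy of $y$ changes neither the length modulo $3$ nor the set of letters found at positions congruent to $1$. If $3$ does not divide $|y|$, the three copies in $y^3$ of a fixed occurrence of $2$ occupy all three residues. Then neither word is in $K_0$.
\end{proof}

Take a sentence that defines $K$. Replace $x<y$ by $E(x,y)$ and $x=y$ by $\Tie(x,y)$. Replace `$x$ carries $2$' by $\exists y\,(y\neq x\wedge\Tie(x,y))$, and `$x$ carries $1$' by the negation of this formula. The resulting sentence $\kappa$ holds in $\Lf(w)$ iff $w\in K$. Our counterexample is
\[
\Phi=\Cyc\vee(\Lay\wedge\kappa).
\]

\begin{proposition}\label{prop:preserved}
$\Phi$ is preserved under surjective homomorphisms between finite structures.
\end{proposition}

\begin{proof}
Let $h\colon\Af\to\Bf$ be such a map, with $\Af\models\Phi$. We may assume $\Bf\not\models\Cyc$. Since homomorphisms preserve $\Cyc$, we have $\Af\cong\Lf(w)$ for some $w\in K$. By Lemmas~\ref{lem:images} and~\ref{lem:closed}, $\Bf\cong\Lf(w')$ for some $w'\in K$.
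\end{proof}

\subsection{Negated Equalities Are Necessary}

Fix $N\geq1$, put $M=3N+1$, and consider
\[
u=(122)^N1,\qquad v=(112)^N11 .
\]
The word $u$ has length $M$ and lies in $K_0$. The word $v$ has length $M+1$ and no factor $111$, so $v\notin K$. If $u_i=1$, then $i\equiv1\pmod3$, and so $v_i=v_{i+1}=1$. Hence
\begin{equation}\label{eq:shift}
v_i\leq u_i\quad\text{and}\quad v_{i+1}\leq u_i\qquad\text{for all }i\in[M].
\end{equation}

For each $g\in\{0,\ldots,M\}$, define $F_g\colon\Lf(u)\to\Lf(v)$ by
\[
F_g(i,c)=
\begin{cases}
(i,\min(c,v_i))&\text{if }i\leq g,\\
(i+1,\min(c,v_{i+1}))&\text{if }i>g.
\end{cases}
\]
This map is strictly increasing on layers, so it is a reflecting homomorphism. By~\eqref{eq:shift}, it misses only layer $g+1$. The next lemma says that a formula of small quantifier rank cannot locate the missing layer. Its proof is the familiar halving argument for linear orders, which is also used in~\cite{Kup23}.

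\begin{lemma}\label{lem:halving}
Let $\psi(\bar x)\in\EP$ have quantifier rank at most $k$. Let $I\subseteq\{0,\ldots,M\}$ have at least $2^{k+1}-1$ elements, and suppose that $F_g(\bar a)=\bar b$ for all $g\in I$. Then $\Lf(u)\models\psi(\bar a)$ implies $\Lf(v)\models\psi(\bar b)$.
\end{lemma}

\begin{proof}
We argue by induction on $\psi$. The set $I$ is non-empty, and a reflecting homomorphism preserves atoms, negated atoms, and equalities. This gives the base cases. The cases of $\wedge$ and $\vee$ are immediate.

Let $\psi=\exists y\,\chi$, and let $a=(i,c)$ be a witness in $\Lf(u)$. The value $F_g(a)$ is constant on each of the sets $\{g\in I\mid g\geq i\}$ and $\{g\in I\mid g<i\}$. One of them has at least $2^k-1$ elements. Let $b$ be the value on that set. The induction hypothesis gives $\Lf(v)\models\chi(\bar b,b)$.

Let $\psi=\forall y\,\chi$, and let $b=(j,c)$ be any element of $\Lf(v)$. The sets
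\[
I_1=\{g\in I\mid g\geq j\},\qquad I_2=\{g\in I\mid g\leq j-2\}
\]
together omit at most one element of $I$. So one of them has at least $2^k-1\geq1$ elements.
\begin{itemize}
\item If it is $I_1$, then $j\leq M$ and $c\leq v_j\leq u_j$ by~\eqref{eq:shift}. Thus $a=(j,c)$ belongs to $\Lf(u)$, and $F_g(a)=b$ for all $g\in I_1$.
\item If it is $I_2$, then $j\geq2$ and $c\leq v_j\leq u_{j-1}$ by~\eqref{eq:shift}. Thus $a=(j-1,c)$ belongs to $\Lf(u)$, and $F_g(a)=b$ for all $g\in I_2$.
\end{itemize}
In both cases $\Lf(u)\models\chi(\bar a,a)$, and the induction hypothesis gives $\Lf(v)\models\chi(\bar b,b)$.
\end{proof}

\begin{theorem}\label{thm:main}
The sentence $\Phi$ is preserved under surjective homomorphisms between finite structures, but it is not finitely equivalent to any sentence of $\EP$. In fact, no such sentence agrees with $\Phi$ on all layered orders with at least two layers.
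\end{theorem}

\begin{proof}
Preservation is Proposition~\ref{prop:preserved}. Let $\psi\in\EP$ be a sentence of quantifier rank $k$, and take $N=2^k$. We have $\Lf(u)\models\Phi$ and $\Lf(v)\not\models\Phi$. The set $I=\{0,\ldots,M\}$ has more than $2^{k+1}-1$ elements. By Lemma~\ref{lem:halving} for the empty tuples, $\Lf(u)\models\psi$ implies $\Lf(v)\models\psi$. So $\psi$ and $\Phi$ differ on one of the two structures.
\end{proof}

\subsection{Consequences for Frames and Databases}

Surjective bounded morphisms are surjective homomorphisms. Thus Theorem~\ref{thm:main} and Proposition~\ref{prop:inclusion} yield the conjecture from~\cite{vBtCY26}.

\begin{corollary}\label{cor:modal}
There is a first-order sentence over one binary relation that is preserved under surjective bounded morphisms between finite frames and is not finitely equivalent to any p-sentence.
\end{corollary}

The same holds relative to every class of finite frames that contains the layered orders. Examples are the transitive frames and the frames of the provability logic $\mathbf{GL}$.

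To state the second consequence, let a \emph{database} be a finite set of facts over two disjoint infinite sets, of constants and of nulls. We view it as a structure on the elements that occur in its facts. A \emph{valuation} $\rho$ fixes the constants and sends nulls to constants. Under the closed-world assumption, a sentence is \emph{certain} in $D$ if it holds in $\rho(D)$ for every valuation $\rho$. Na\"ive evaluation \emph{works} for $\phi$ if, for every $D$, the sentence $\phi$ is certain in $D$ iff $D\models\phi$.

\begin{corollary}\label{cor:cwa}
There is a first-order sentence over one binary relation that is preserved under strong onto homomorphisms between finite structures, and for which na\"ive evaluation works under the closed-world assumption, but which is not equivalent on databases to any sentence of $\PG$.
\end{corollary}

\begin{proof}
Take $\Phi$. Strong onto homomorphisms are surjective, which gives preservation. Every valuation induces a surjective homomorphism $D\to\rho(D)$, so $D\models\Phi$ implies that $\Phi$ is certain. Conversely, a valuation that sends the nulls of $D$ to distinct fresh constants induces an isomorphism. So if $\Phi$ is certain, then $D\models\Phi$.

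In a layered order with at least two layers, every element occurs in a fact. These structures are therefore databases, up to isomorphism, and the last claim follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:inclusion}.
\end{proof}

\section{Adding Fixed Points}\label{sec:fixpoints}

The language $K$ is regular, so one might suspect that the two fragments only lack recursion. We now rule this out.

\begin{definition}
The logic $\EPfp$ extends $\EP$ with atoms $X(\bar x)$ for relation variables $X$, which may not be negated, and with the operators $[\mathbf{lfp}_{X,\bar x}\,\phi](\bar y)$ and $[\mathbf{gfp}_{X,\bar x}\,\phi](\bar y)$ for least and greatest fixed points.
\end{definition}

This logic subsumes Datalog, as well as the extensions of p-formulas and of $\PG$ by arbitrarily nested fixed points.

\subsection{Two Facts from Complexity Theory}

For a bipartite graph with $m$ vertices on each side, given by its $m\times m$ adjacency matrix, let $\Odd_m$ be $1$ iff every connected component has an even number of vertices. This is equivalent to having a spanning subgraph in which all degrees are odd. The function is monotone, as adding an edge can only merge components. It is computable in $\NL$.

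\begin{fact}[\cite{CGRSS25}]\label{fact:odd}
There is a $\delta>0$ such that, for all sufficiently large $m$, every monotone circuit for $\Odd_m$ has size at least $2^{m^\delta}$.
\end{fact}

Below, $\mathsf{FO}[<,\Bit]$ is first-order logic over words with the order and the bit predicate on positions, and logarithms are binary.

\begin{fact}[\cite{Nep70,BIS90}]\label{fact:nep}
Let $L\in\NL$ and let $e\geq1$ be an integer. The set of words $w$ that have a prefix of length $\lfloor\log|w|\rfloor^e$ belonging to $L$ is definable in $\mathsf{FO}[<,\Bit]$.
\end{fact}

This is the standard combination of two results. By Nepomnja\v{s}\v{c}i\u{\i}'s argument, a random-access machine with a bounded number of alternations decides $L$ on inputs of length $\ell$ in time $O(\ell^{1/e})$. The logarithmic-time hierarchy equals $\mathsf{FO}[<,\Bit]$ by~\cite{BIS90}.

Fix an integer $s>1/\delta$. For $w\in\{1,2\}^n$, put $m=\lfloor\log n\rfloor^s$. Let $w\in W$ iff $1\leq m^2\leq n$ and $\Odd_m$ accepts the matrix given by the first $m^2$ letters, where $1$ stands for an edge and $2$ for a non-edge. Then $W$ is closed under replacing $2$ by $1$, and it is definable in $\mathsf{FO}[<,\Bit]$ by Fact~\ref{fact:nep}. Padding of this kind is also how monotone lower bounds for functions in $\mathsf{AC}^0$ are obtained in~\cite{CO23,CGRSS25}.

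\subsection{The Second Counterexample}

We use four binary symbols $E$, $\overline E$, $B$, and $\overline B$. Let $\Sf(w)$ be the expansion of $\Lf(w)$ in which $B((i,c),(j,d))$ holds iff bit number $i-1$ of the integer $j-1$ is $1$, and in which $\overline E$ and $\overline B$ are the complements of $E$ and $B$.

There is a first-order sentence $\theta$ whose finite models are, up to isomorphism, the structures $\Sf(w)$ with $w\in W$. It states the following.
\begin{itemize}
\item $\Lay$ holds, and $\overline E$ and $\overline B$ are the complements of $E$ and $B$.
\item $B(x,y)$ is false for all $y$ in the first layer.
\item If $y'$ lies in the layer immediately after that of $y$, then $B(x,y')$ and $B(x,y)$ have different truth values iff $B(x',y)$ holds for all $x'$ with $E(x',x)$.
\item The word of layer sizes lies in $W$.
\end{itemize}
The second and third items describe binary counting and so determine $B$. The fourth is translated in the same way as $\kappa$. We put
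\begin{align*}
\Clash&=\exists x\exists y\,\bigl((E(x,y)\wedge\overline E(x,y))\vee(B(x,y)\wedge\overline B(x,y))\bigr),\\
\Psi&=\Clash\vee\theta .
\end{align*}
Thus a relation and its complement are separate symbols, every gap between them is excluded by $\theta$, and every overlap is accepted. The same pair of guards embeds classical entailment into Belnap--Dunn logic in~\cite[Proposition~4]{BIK24}, and the letter $\top$ has a similar role in~\cite{Kup23}.

\begin{lemma}\label{lem:psi}
$\Psi$ is preserved under surjective homomorphisms between finite structures.
\end{lemma}

\begin{proof}
Homomorphisms preserve $\Clash$. So it suffices to consider a surjective homomorphism $h\colon\Sf(w)\to\Bf$ with $w\in W$ and $\Bf\not\models\Clash$.

The map $h$ is reflecting. Indeed, if one of the four relations fails on $(a,b)$, then its complement holds there and is preserved by $h$. As there is no clash, the relation fails on $(h(a),h(b))$.

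Suppose that $h(a)=h(b)$. Since $E(a,a)$ is false and $h$ is reflecting, $E(h(a),h(a))$ is false. So $E(a,b)$ and $E(b,a)$ are false, and $a$ and $b$ lie in the same layer. It follows that $\Bf\cong\Sf(w')$, where $w'$ results from $w$ by replacing some letters $2$ by $1$. Hence $w'\in W$ and $\Bf\models\theta$.
\end{proof}

For $w\in\{1,2\}^n$, let $z_i$ be the Boolean value of the statement $w_i=1$.

\begin{lemma}\label{lem:circuits}
For every sentence $\chi\in\EPfp$ there are monotone circuits of size $n^{O(1)}$ that compute from $z_1,\ldots,z_n$ whether $\Sf(w)\models\chi$.
\end{lemma}

\begin{proof}
Let $\Sf_n=\Sf(2\ldots2)$ be the structure with $n$ layers of size two. Define $\pi_w\colon\Sf_n\to\Sf(w)$ by $\pi_w(i,c)=(i,\min(c,w_i))$. This is a surjective reflecting homomorphism. Write $a\approx_w b$ if $\pi_w(a)=\pi_w(b)$.

Evaluate formulas in $\Sf_n$ with equality read as $\approx_w$. We claim that a formula holds at $\bar a$ in this sense iff it holds at $\pi_w(\bar a)$ in $\Sf(w)$. Here each relation variable is interpreted in $\Sf_n$ by the $\pi_w$-preimage of its value in $\Sf(w)$. The claim follows by induction on the formula. For literals we use that $\pi_w$ is reflecting, and for quantifiers that it is surjective. For a fixed point, the induction hypothesis shows that each stage in $\Sf_n$ is the preimage of the corresponding stage in $\Sf(w)$.

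The structure $\Sf_n$ does not depend on $w$. Hence every atom or negated atom over the four relation symbols has a constant value at a given tuple. The value of $a\approx_w b$ is $1$ if $a=b$, is $z_i$ if $a$ and $b$ are the two elements of layer $i$, and is $0$ otherwise.

By induction, the table of values of each subformula is computed by a monotone circuit of polynomial size from $z_1,\ldots,z_n$ and the tables of its free relation variables. Connectives and quantifiers become conjunctions and disjunctions. For a fixed point of arity $r$, we compose $(2n)^r$ copies of the circuit for its body, starting from the empty or the full table, separately for each value of the parameters. No negation is needed, since equalities and relation variables occur only positively.
\end{proof}

\begin{theorem}\label{thm:fixpoints}
The first-order sentence $\Psi$, over four binary relations, is preserved under surjective homomorphisms between finite structures, but it is not finitely equivalent to any sentence of $\EPfp$.
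\end{theorem}

\begin{proof}
Preservation is Lemma~\ref{lem:psi}. Suppose that $\chi\in\EPfp$ agrees with $\Psi$ on all structures $\Sf(w)$. These structures have no clash, so $\Sf(w)\models\chi$ iff $w\in W$.

Take $n=2^\ell$ and $m=\ell^s$, with $\ell$ large enough that $m^2\leq n$. In the circuit from Lemma~\ref{lem:circuits}, set all inputs after the first $m^2$ to $0$. We obtain a monotone circuit for $\Odd_m$ of size $2^{O(\ell)}=2^{O(m^{1/s})}$. As $1/s<\delta$, this contradicts Fact~\ref{fact:odd} for large $\ell$.
\end{proof}

Every element of $\Sf(w)$ occurs in a fact. So Corollaries~\ref{cor:modal} and~\ref{cor:cwa} remain true, over four binary relations, when p-sentences and $\PG$ are extended with fixed points.

\section{Discussion and Future Work}\label{sec:discussion}

Over arbitrary structures, p-sentences and $\PG$ describe exactly the first-order sentences preserved under their respective maps. We have shown that both descriptions are incomplete in the finite, and for a common reason. A property may be stable under merging elements and still be inexpressible without saying that two elements differ. For databases, this separates the two standard semantics of nulls. In the open-world case, the first-order queries that admit na\"ive evaluation are captured by the expected fragment. In the closed-world case, they are not, even with recursion.

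Some questions are not addressed here. Our fixed-point counterexample uses four relations, and it would be good to have one with a single relation. On the modal side, our frames are irreflexive. The method does not apply directly to reflexive partial orders, where $x\neq y$ is equivalent to $\neg E(x,y)\vee\neg E(y,x)$. The case of intuitionistic frames thus needs a separate argument.

On the database side, \cite{GLS14} also considers a \emph{powerset} semantics, in which a database stands for unions of its images under valuations. The corresponding maps do not preserve unguarded universal quantification, and our counterexamples do not settle this case. It would be interesting to know whether it behaves like Rossman's theorem or like Lyndon's.

\begin{thebibliography}{99}\small

\bibitem{AG87}
M.~Ajtai and Y.~Gurevich.
Monotone versus positive.
\emph{Journal of the ACM} 34(4):1004--1015, 1987.

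\bibitem{BIS90}
D.~A.~M. Barrington, N.~Immerman, and H.~Straubing.
On uniformity within $\mathsf{NC}^1$.
\emph{Journal of Computer and System Sciences} 41(3):274--306, 1990.

\bibitem{vB83}
J.~van Benthem.
\emph{Modal Logic and Classical Logic}.
Bibliopolis, 1983.

\bibitem{vBtCY26}
J.~van Benthem, B.~ten Cate, and X.~Yang.
When do modal definability and preservation theorems transfer to the finite?
arXiv:2603.12171, 2026.

\bibitem{BIK24}
M.~Bienvenu, K.~Inoue, and D.~Kozhemiachenko.
Abductive reasoning in a paraconsistent framework.
In \emph{Proc.\ KR}, 2024.

\bibitem{CGRSS25}
B.~Cavalar, M.~G\"o\"os, A.~Riazanov, A.~Sofronova, and D.~Sokolov.
Monotone circuit complexity of matching.
arXiv:2507.16105, 2025.

\bibitem{CO23}
B.~Cavalar and I.~C. Oliveira.
Constant-depth circuits vs.\ monotone circuits.
In \emph{Proc.\ CCC}, 2023.

\bibitem{CK90}
C.~C. Chang and H.~J. Keisler.
\emph{Model Theory}, 3rd edition.
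North-Holland, 1990.

\bibitem{Compton83}
K.~J. Compton.
Some useful preservation theorems.
\emph{Journal of Symbolic Logic} 48(2):427--440, 1983.

\bibitem{GLS14}
A.~Gheerbrant, L.~Libkin, and C.~Sirangelo.
Na\"ive evaluation of queries over incomplete databases.
\emph{ACM Transactions on Database Systems} 39(4), 2014.

\bibitem{IKM25}
S.~Iosti, D.~Kuperberg, and Q.~Moreau.
Positive and monotone fragments of FO and LTL.
In \emph{Proc.\ ICALP}, 2025.

\bibitem{Keisler65}
H.~J. Keisler.
Some applications of infinitely long formulas.
\emph{Journal of Symbolic Logic} 30(3):339--349, 1965.

\bibitem{Kup23}
D.~Kuperberg.
Positive first-order logic on words and graphs.
\emph{Logical Methods in Computer Science} 19(3), 2023.

\bibitem{Lyndon59}
R.~C. Lyndon.
Properties preserved under homomorphism.
\emph{Pacific Journal of Mathematics} 9(1):143--154, 1959.

\bibitem{MP71}
R.~McNaughton and S.~Papert.
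\emph{Counter-Free Automata}.
MIT Press, 1971.

\bibitem{Nep70}
V.~A. Nepomnja\v{s}\v{c}i\u{\i}.
Rudimentary predicates and Turing calculations.
\emph{Soviet Mathematics Doklady} 11:1462--1465, 1970.

\bibitem{Rosen95}
E.~Rosen.
\emph{Finite Model Theory and Finite Variable Logics}.
PhD thesis, University of Pennsylvania, 1995.

\bibitem{Rossman08}
B.~Rossman.
Homomorphism preservation theorems.
\emph{Journal of the ACM} 55(3), 2008.

\bibitem{Sch65}
M.-P. Sch\"utzenberger.
On finite monoids having only trivial subgroups.
\emph{Information and Control} 8(2):190--194, 1965.

\bibitem{Stol95}
A.~P. Stolboushkin.
Finitely monotone properties.
In \emph{Proc.\ LICS}, 1995.

\end{thebibliography}
\end{document}
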